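\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{A short proof of uniform Sobolev estimates for Schr\"odinger
operators with scaling-critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

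\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mizutani's uniform Sobolev estimates for the
resolvent of $-\Delta+V$ with $V\in L^{n/2,\infty}_0(\R^n)$, for all
exponents and all energies in his theorem. After a reduction by duality,
the potential is handled by Rellich's theorem, the Fredholm alternative
and one sequential compactness argument. No kernel bound for the free
resolvent is used, nor its continuity in any operator norm.
\end{abstract}

\section{Introduction and main results}

This paper concerns the theorem of Mizutani \cite[Theorem 1.4]{Miz} that
the $L^p$-$L^q$ bounds for the resolvent of the Laplacian on $\R^n$,
$n\ge3$, survive the addition of a large scaling-critical potential, as
long as the spectral parameter stays away from eigenvalues and resonances.
Our purpose is to give a simpler proof of it.

The starting point, here as in \cite{Miz}, is the classical estimate for
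the Laplacian itself. Put
\[
\Omega=\C\setminus[0,\infty),\qquad R_0(z)=(-\Delta-z)^{-1},\qquad
\kappa(p,q)=\frac n2\Big(\frac1p-\frac1q\Big)-1,
\]
and consider the exponents with
\begin{equation}\label{pq}
\frac2{n+1}\le\frac1p-\frac1q\le\frac2n,\qquad
\frac{2n}{n+3}<p<\frac{2n}{n+1},\qquad
\frac{2n}{n-1}<q<\frac{2n}{n-3}.
\end{equation}
The last bound is read as $q<\infty$ when $n=3$.

\begin{proposition}[Kenig--Ruiz--Sogge, Guti\'errez]\label{free}
If $(p,q)$ satisfies \eqref{pq}, then
\begin{equation}\label{KRS}
\norm{R_0(z)f}_{L^{q,2}}\le C|z|^{\kappa(p,q)}\norm{f}_{L^{p,2}},
\qquad z\in\Omega,\quad f\in L^{p,2}.
\end{equation}
\end{proposition}

\begin{proof}
With $L^p$ and $L^q$ in place of the Lorentz spaces, this is
\cite[Theorems 2.2 and 2.3]{KRS} and \cite[Theorem 6]{Gut}; the combined
statement is recorded in \cite[Section 1]{KwLe}. Every point $(1/p,1/q)$
allowed by \eqref{pq} lies in an open segment of allowed points on which
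$\kappa$ is constant. Real interpolation along that segment gives
\eqref{KRS}.
\end{proof}

Several authors have extended these bounds to $H=-\Delta+V$. Goldberg and
Schlag \cite{GoSc} treated $n=3$, $(p,q)=(4/3,4)$ and energies bounded away
from zero. Ionescu and Schlag \cite{IoSc} proved a limiting absorption
principle for a wide class of rough perturbations. Mizutani \cite{Miz}
reached the whole range \eqref{pq}, all energies and all
$V\in L^{n/2,\infty}_0$. Later, Huang and Sogge \cite{HuSo} gave a different
argument for $V\in L^{n/2}$ on the line $1/p-1/q=2/n$. Their theorem omits a
neighborhood of a whole interval containing all low and intermediate
energies. There are related results for compact manifolds \cite{BHSS},
Helmholtz systems \cite{CoMa} and magnetic operators \cite{DaYi}. For the
full statement below we know of no proof other than that of \cite{Miz}.

\medskip\noindent
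{\it Notation}. The Lorentz spaces $L^{p,r}$ are reviewed in Appendix
\ref{app}, and $L^{n/2,\infty}_0$ is the closure of $C_0^\infty$ in
$L^{n/2,\infty}$. We write $\cH^{\pm1}$ for the $L^2$-based Sobolev spaces,
$\cS$ for the Schwartz space, $\B(X,Y)$ for the bounded operators and $p'$
for the conjugate exponent. For $z\in\Omega$ we regard $R_0(z)$ as a Fourier
multiplier on $\cS'$. There it inverts $-\Delta-z$, and it maps $\cH^{-1}$
onto $\cH^1$. For $\frac{2n}{n+3}<p<\frac{2n}{n+1}$ we define $p^*$ by
\[
\frac1{p^*}=\frac1p-\frac2n .
\]
Then $(p,p^*)$ satisfies \eqref{pq}, $\kappa(p,p^*)=0$ and $1<p<2<p^*<\infty$.

\subsection{Main results}

Let $n\ge3$ and let $V\in L^{n/2,\infty}_0(\R^n)$ be real-valued. By
\eqref{Holder} and \eqref{Sobolev}, multiplication by $V$ maps $\cH^1$ to
$\cH^{-1}$ with norm at most $C\norm{V}_{L^{n/2,\infty}}$. This map is
compact, by Rellich's theorem and approximation of $V$ by test functions.
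The KLMN theorem and Weyl's theorem
\cite[Theorem X.17 and Section XIII.4]{ReSi} therefore give a self-adjoint
operator $H=-\Delta+V$ with
\begin{equation}\label{domain}
D(H)=\{u\in\cH^1\mid(-\Delta+V)u\in L^2\},\qquad
\sigma_{\mathrm{ess}}(H)=[0,\infty).
\end{equation}
Write $R(z)=(H-z)^{-1}$. Let $\E$ be the exceptional set of $H$, which
consists of its eigenvalues and resonances (Definition \ref{defE}). Put
$\E_\delta=\{z\in\C\mid\dist(z,\E)<\delta\}$, which is empty if $\E$ is.

\begin{theorem}[Mizutani]\label{main}
Let $(p,q)$ satisfy \eqref{pq}. For each $z\in\C\setminus\sigma(H)$, the
resolvent $R(z)$ has an extension in $\B(L^{p,2},L^{q,2})$. For each
$\delta>0$ there is a constant $C_\delta$ such that
\begin{equation}\label{estimate}
\norm{R(z)f}_{L^{q,2}}\le C_\delta|z|^{\frac n2(\frac1p-\frac1q)-1}
\norm{f}_{L^{p,2}},\qquad
z\in\Omega\setminus\E_\delta,\quad f\in L^{p,2}.
\end{equation}
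When $\E=\emptyset$, the estimate thus holds on all of
$\C\setminus[0,\infty)$ with one constant.
\end{theorem}

\begin{remark}[Comparison with the original proof]
The proof in \cite{Miz}, like that in \cite{GoSc}, inverts $I+R_0(z)V$ on
the target space. Its main step \cite[Proposition 2.4]{Miz} shows that
$R_0(z)V$ is compact and norm continuous up to the real axis. That step uses
Hankel function bounds, the limiting absorption principle in weighted $L^2$
spaces, a compactness lemma from \cite{IoSc}, interpolation of compact
operators and a pseudodifferential estimate. High, intermediate and low
energies are then treated in turn, and a second Fredholm argument, in
$\cH^1$, links the inverse to $R(z)$.

We invert $I+VR_0(z)$ on the source space $L^{p,2}$, and we use duality to
assume $p\ge\frac{2n}{n+2}$. This has two effects.
\begin{itemize}
\item The potential now stands on the left, so only the local behavior of
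$R_0(z)g$ matters. Rellich's theorem gives compactness for all bounded $z$
at once. Weak continuity of $R_0(z)$ is then enough to pass to the real
axis, and $z=0$ needs no separate treatment.
\item The source space lies in $\cH^{-1}$, so $R_0(z)g$ always belongs to
the form domain of $H$. One identity then proves both that $I+VR_0(z)$ is
injective and that its inverse yields $R(z)$.
\end{itemize}
None of the five tools listed above is needed, and no result of \cite{Miz}
is assumed.
\end{remark}

\begin{remark}[Sources of the ideas]
The individual devices are known; our contribution is to combine them so that
the technical steps disappear. The operator $I+VR_0(z)$ is that of Agmon
\cite{Agm}. Replacing norm continuity by compactness of a whole family of
operators is the method of Anselone \cite{Ans}, and H\"ormander
\cite[Section 14.5]{Hor} uses it for short range perturbations. Proving
resolvent bounds by contradiction goes back to Eidus \cite{Eid}, and is also
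done in \cite{IoSc,Miz}. The high energy argument in Proposition
\ref{compact}\,(1) is that of \cite[Lemma 3.3]{Miz}, transposed. Duality is
used in \cite{BHSS,HuSo} to reduce to $q\le\frac{2n}{n-2}$, so that a norm to
be absorbed is finite. We keep the opposite half of their line of exponents.
\end{remark}

Section \ref{prelim} proves two facts about the free resolvent and defines
$\E$. Section \ref{uniform} proves Theorem \ref{main}. Appendix \ref{app}
states the properties of Lorentz spaces that we use.

\section{Preliminaries}\label{prelim}

\subsection{The free resolvent}

We begin with the boundary values, which enter the definition of $\E$.

\begin{lemma}\label{boundary}
Let $\frac{2n}{n+3}<p<\frac{2n}{n+1}$. There is a bounded family
$R_0^+(z)\in\B(L^{p,2},L^{p^*,2})$, $\im z\ge0$, which equals $R_0(z)$ when
$z\in\Omega$, and such that $z\mapsto R_0^+(z)g$ is weakly continuous for
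every $g\in L^{p,2}$.
\end{lemma}

\begin{proof}
For $g,h\in\cS$ and $\im z>0$ we have
\[
\ip{R_0(z)g}{h}=i\int_0^\infty e^{itz}\ip{e^{it\Delta}g}{h}\,dt .
\]
The function $\ip{e^{it\Delta}g}{h}$ is bounded, and its modulus is at most
$(4\pi t)^{-n/2}\norm{g}_{L^1}\norm{h}_{L^1}$. It is integrable because
$n\ge3$, so $\ip{R_0(z)g}{h}$ extends continuously to $\im z\ge0$. By
\eqref{KRS},
\[
|\ip{R_0(z)g}{h}|\le C\norm{g}_{L^{p,2}}\norm{h}_{L^{(p^*)',2}}
\]
uniformly in $z$. Hence the continuous extension exists, by density, for all
$g\in L^{p,2}$ and $h\in L^{(p^*)',2}$, and it obeys the same bound. These
forms define $R_0^+(z)$. For $z<0$ we recover $R_0(z)$, since
$\ip{R_0(z)g}{h}$ is continuous on $\Omega$ when $g,h\in\cS$.
\end{proof}

For $\lambda\ge0$, the operator $R_0^+(\lambda)$ is the usual
$R_0(\lambda+i0)$. Next put
\[
K(z)=VR_0(z),\qquad z\in\Omega .
\]
By \eqref{Holder} and \eqref{KRS} with $q=p^*$,
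\begin{equation}\label{Kbound}
\sup_{z\in\Omega}\norm{K(z)}_{\B(L^{p,2})}\le C\norm{V}_{L^{n/2,\infty}} .
\end{equation}

\begin{proposition}\label{compact}
Let $\frac{2n}{n+2}\le p<\frac{2n}{n+1}$.
\begin{itemize}
\item[{\rm(1)}] $\norm{K(z)}_{\B(L^{p,2})}\to0$ as $|z|\to\infty$ in $\Omega$.
\item[{\rm(2)}] For every $M>0$, the set
$\{K(z)g\mid z\in\Omega,\ |z|\le M,\ \norm{g}_{L^{p,2}}\le1\}$
is relatively compact in $L^{p,2}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{Kbound}, both statements are preserved under limits of potentials
in $L^{n/2,\infty}$. So we may take $V\in C_0^\infty(B)$ for a ball $B$. Let
$\norm{g}_{L^{p,2}}\le1$ and $u=R_0(z)g$.

(1) Choose $r<p^*$ so close to $p^*$ that $(p,r)$ satisfies \eqref{pq}. Then
$\kappa(p,r)<0$, and \eqref{local} and \eqref{KRS} give
\[
\norm{Vu}_{L^{p,2}}\le C\norm{u}_{L^{r,2}}\le C|z|^{\kappa(p,r)} .
\]

(2) The functions $u$ are bounded in $L^{p^*,2}$ by \eqref{KRS}, hence in
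$L^2(B)$. The functions $g$ are bounded in $\cH^{-1}$ by \eqref{Sobolev}.
Since $-\Delta u=g+zu$,
\[
(1-\Delta)(Vu)=Vg+(1+z)Vu+(\Delta V)u-2\dv(u\nabla V),
\]
and the right side is bounded in $\cH^{-1}$ for $|z|\le M$. Thus the
functions $Vu$ are bounded in $\cH^1$ and supported in $B$. By Rellich's
theorem they form a relatively compact subset of $L^2(B)$, and so of
$L^{p,2}$ by \eqref{local}.
\end{proof}

\subsection{The exceptional set}

\begin{definition}\label{defE}
A point $\lambda\in\sigma(H)$ belongs to $\E$ if, for some
$\frac{2n}{n+3}<p<\frac{2n}{n+1}$, the equation
\begin{equation}\label{resonance}
u=-R_0^+(\lambda)Vu
\end{equation}
has a nonzero solution $u\in L^{p^*,2}$.
\end{definition}

The exponents $p^*$ are exactly the numbers $\frac{2n}{n-2s}$ with
$\frac12<s<\frac32$. So this is \cite[Definition 2.6]{Miz}, except that we
ask from the outset that $\lambda\in\sigma(H)$. That condition is shown in
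\cite{Miz} to be automatic. We do not need this fact, because imposing the
condition can only shrink $\E$ and so cannot weaken Theorem \ref{main}.

By \eqref{domain}, a negative $\lambda\in\sigma(H)$ has an eigenfunction
$u\in\cH^1\subset L^{\frac{2n}{n-2},2}$. Applying $R_0(\lambda)$ to
$(-\Delta-\lambda)u=-Vu$ gives \eqref{resonance}, so $\lambda\in\E$.
Consequently
\[
\Omega\setminus\E_\delta\subset\C\setminus\sigma(H)\subset\Omega .
\]

\section{Uniform Sobolev estimates}\label{uniform}

Theorem \ref{main} will follow at once from the next proposition.

\begin{proposition}\label{inverse}
Let $\frac{2n}{n+2}\le p<\frac{2n}{n+1}$.
\begin{itemize}
\item[{\rm(1)}] If $z\in\C\setminus\sigma(H)$, then $I+K(z)$ is invertible on
$L^{p,2}$ and
\begin{equation}\label{factor}
R(z)f=R_0(z)(I+K(z))^{-1}f,\qquad f\in L^2\cap L^{p,2}.
\end{equation}
\item[{\rm(2)}] For every $\delta>0$,
\[
\sup_{z\in\Omega\setminus\E_\delta}
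\norm{(I+K(z))^{-1}}_{\B(L^{p,2})}<\infty .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(1) Suppose that $g\in L^{p,2}$ and that $f=(I+K(z))g$ lies in $L^2$. Since
$L^{p,2}\subset\cH^{-1}$, the function $u=R_0(z)g$ lies in $\cH^1$, and
\[
(-\Delta+V-z)u=g+VR_0(z)g=f .
\]
By \eqref{domain}, $u\in D(H)$ and therefore
\begin{equation}\label{identity}
R_0(z)g=R(z)f .
\end{equation}
When $f=0$ this forces $g=0$, so $I+K(z)$ is injective. As $K(z)$ is compact
by Proposition \ref{compact}\,(2), the Fredholm alternative shows that
$I+K(z)$ is invertible. Now \eqref{identity} is \eqref{factor}.

(2) If the supremum is infinite, there are $z_j\in\Omega\setminus\E_\delta$
and $g_j\in L^{p,2}$ with
\begin{equation}\label{sequence}
\norm{g_j}_{L^{p,2}}=1,\qquad g_j+K(z_j)g_j\to0\quad\text{in }L^{p,2}.
\end{equation}
Since $V$ is real and $\E\subset\R$, we may replace $(z_j,g_j)$ by its
complex conjugate where necessary and assume $\im z_j\ge0$. The sequence
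$z_j$ is bounded by Proposition \ref{compact}\,(1). By Proposition
\ref{compact}\,(2), we may pass to a subsequence along which $z_j\to\lambda$
and $K(z_j)g_j$ converges in $L^{p,2}$. Then \eqref{sequence} shows that
$g_j\to g$ in $L^{p,2}$, with $\norm{g}_{L^{p,2}}=1$.

By Lemma \ref{boundary},
\[
R_0(z_j)g_j=R_0(z_j)(g_j-g)+R_0(z_j)g\ \longrightarrow\ u:=R_0^+(\lambda)g
\quad\text{weakly in }L^{p^*,2}.
\]
Multiplication by $V$ is bounded from $L^{p^*,2}$ to $L^{p,2}$, so the weak
limit of \eqref{sequence} is
\[
g+Vu=0 .
\]
Hence $u\ne0$ and $u=-R_0^+(\lambda)Vu$. Moreover $\lambda\in\sigma(H)$, for
otherwise $(I+K(\lambda))g=0$ would contradict (1). Thus $\lambda\in\E$,
which is impossible because $z_j\to\lambda$ and $z_j\notin\E_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $p\ge\frac{2n}{n+2}$. For $z\in\C\setminus\sigma(H)$ and
$f\in L^2\cap L^{p,2}$, \eqref{factor} and \eqref{KRS} give
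\[
\norm{R(z)f}_{L^{q,2}}\le C|z|^{\kappa(p,q)}
\norm{(I+K(z))^{-1}}_{\B(L^{p,2})}\norm{f}_{L^{p,2}} .
\]
As $L^2\cap L^{p,2}$ is dense in $L^{p,2}$, this proves the first assertion,
and \eqref{estimate} follows from Proposition \ref{inverse}\,(2).

Now let $p<\frac{2n}{n+2}$. Then
$\frac1q\ge\frac1p-\frac2n>\frac{n-2}{2n}$, that is, $q'>\frac{2n}{n+2}$.
The pair $(q',p')$ satisfies \eqref{pq} and $\kappa(q',p')=\kappa(p,q)$, so
the first case applies to it. For $f\in L^2\cap L^{p,2}$ and $h\in\cS$,
\[
|\ip{R(z)f}{h}|=|\ip{f}{R(\bar z)h}|
\le C\norm{R(\bar z)}_{\B(L^{q',2},L^{p',2})}
\norm{f}_{L^{p,2}}\norm{h}_{L^{q',2}} .
\]
The sets $\C\setminus\sigma(H)$ and $\Omega\setminus\E_\delta$ are invariant
under conjugation, so both assertions follow by duality and density.
\end{proof}

\appendix
\section{Real interpolation and Lorentz spaces}\label{app}

The following facts are standard; see \cite{BeLo,Gra,ONe}.

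For $1<p<\infty$, the space $L^{p,2}(\R^n)$ is a Banach space, $\cS$ is dense
in it, and its dual is $L^{p',2}$ with an equivalent norm. Also
$L^{2,2}=L^2$. If $p_0\ne p_1$, $0<\theta<1$ and
$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$, then
$L^{p,2}=(L^{p_0},L^{p_1})_{\theta,2}$. Hence, if also $q_0\ne q_1$ and
$\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$, an operator from $L^{p_i}$
to $L^{q_i}$ of norm at most $A$ for $i=0,1$ maps $L^{p,2}$ to $L^{q,2}$
with norm at most $CA$.

For $1<p,a,r<\infty$ with $\frac1p=\frac1a+\frac1r$, H\"older's inequality
reads
\begin{equation}\label{Holder}
\norm{wu}_{L^{p,2}}\le C\norm{w}_{L^{a,\infty}}\norm{u}_{L^{r,2}} .
\end{equation}
Taking for $w$ the indicator function of a ball $B$ gives the continuous
embeddings
\begin{equation}\label{local}
L^{r,2}(B)\subset L^2(B)\subset L^{p,2}(B),\qquad 1<p<2<r<\infty .
\end{equation}
Finally, Sobolev's embedding in Lorentz spaces and its dual are
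\begin{equation}\label{Sobolev}
\cH^1\subset L^{r,2}\quad\Big(2\le r\le\frac{2n}{n-2}\Big),\qquad
L^{p,2}\subset\cH^{-1}\quad\Big(\frac{2n}{n+2}\le p\le2\Big).
\end{equation}

\begin{thebibliography}{99}

\bibitem{Agm}
S. Agmon, {\it Spectral properties of Schr\"odinger operators and scattering
theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 151--218.

\bibitem{Ans}
P. M. Anselone, Collectively Compact Operator Approximation Theory and
Applications to Integral Equations, Prentice-Hall, 1971.

\bibitem{BeLo}
J. Bergh, J. L\"ofstr\"om, Interpolation Spaces. An Introduction, Springer,
1976.

\bibitem{BHSS}
M. D. Blair, X. Huang, Y. Sire, C. D. Sogge, {\it Uniform Sobolev estimates
on compact manifolds involving singular potentials}, Rev. Mat. Iberoam.
\textbf{38} (2022), 1239--1286.

\bibitem{CoMa}
L. Cossetti, R. Mandel, {\it A limiting absorption principle for Helmholtz
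systems and time-harmonic isotropic Maxwell's equations}, arXiv:2009.05087.

\bibitem{DaYi}
P. D'Ancona, Z. Yin, {\it Uniform resolvent estimates for magnetic
operators}, arXiv:2504.11151.

\bibitem{Eid}
D. M. Eidus, {\it The principle of limiting absorption}, Amer. Math. Soc.
Transl. (2) \textbf{47} (1965), 157--191.

\bibitem{GoSc}
M. Goldberg, W. Schlag, {\it A limiting absorption principle for the
three-dimensional Schr\"odinger equation with $L^p$ potentials}, Int. Math.
Res. Not. (2004), no. 75, 4049--4071.

\bibitem{Gra}
L. Grafakos, Classical Fourier Analysis, second edition, Springer, 2008.

\bibitem{Gut}
S. Guti\'errez, {\it Non trivial $L^q$ solutions to the Ginzburg-Landau
equation}, Math. Ann. \textbf{328} (2004), 1--25.

\bibitem{Hor}
L. H\"ormander, The Analysis of Linear Partial Differential Operators II,
Springer, 1983.

\bibitem{HuSo}
X. Huang, C. D. Sogge, {\it Uniform Sobolev estimates in $\R^n$ involving
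singular potentials}, arXiv:2101.09826.

\bibitem{IoSc}
A. D. Ionescu, W. Schlag, {\it Agmon-Kato-Kuroda theorems for a large class
of perturbations}, Duke Math. J. \textbf{131} (2006), 397--440.

\bibitem{KRS}
C. E. Kenig, A. Ruiz, C. D. Sogge, {\it Uniform Sobolev inequalities and
unique continuation for second order constant coefficient differential
operators}, Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{KwLe}
Y. Kwon, S. Lee, {\it Sharp resolvent estimates outside of the uniform
boundedness range}, Comm. Math. Phys. \textbf{374} (2020), 1417--1467.

\bibitem{Miz}
H. Mizutani, {\it Uniform Sobolev estimates for Schr\"odinger operators with
scaling-critical potentials and applications}, Anal. PDE \textbf{13} (2020),
1333--1369; arXiv:1609.03253. Numbering refers to the arXiv version.

\bibitem{ONe}
R. O'Neil, {\it Convolution operators and $L(p,q)$ spaces}, Duke Math. J.
\textbf{30} (1963), 129--142.

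\bibitem{ReSi}
M. Reed, B. Simon, Methods of Modern Mathematical Physics II, IV, Academic
Press, 1975, 1978.

\end{thebibliography}
\end{document}
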